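\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\def\Z{{\mathbb Z}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A short proof of genus--volume rigidity\\ for $1$-domination of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boileau, Boyer, Rolfsen and Wang proved that a knot with no companion of winding
number zero cannot $1$-dominate a different knot of the same genus and Gromov
volume. We give a shorter proof. The genus hypothesis makes the induced map of
knot groups injective on the centralizer of any element that links the knot.
Together with Soma's theorem, this embeds one JSJ tree in the other, and the
theorem follows.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, knots are tame, unoriented, lie in the oriented $3$-sphere, and are
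considered up to isotopy. We write $E(k)$ for the exterior of $k$, $g(k)$ for its
genus, and $V(k)$ for the Gromov volume of $E(k)$. Our references for
$3$-manifolds and for groups acting on trees are \cite{He}, \cite{JS} and
\cite{Se}.

A map or homotopy is \emph{proper} if it takes boundary to boundary. The knot $k$
\emph{$1$-dominates} $k'$, in symbols $k\ge k'$, when some proper map
$E(k)\to E(k')$ has degree one. In that case $g(k)\ge g(k')$ \cite{Ga} and
$V(k)\ge V(k')$ \cite{Th}. This note concerns the case where both inequalities
are equalities.

An essential torus in $E(k)$ is the boundary of a solid torus $W\subset S^3$
containing $k$. Its \emph{winding number} is the absolute value of the class of
$k$ in $H_1(W)\cong\Z$.

\begin{Theorem}[{\cite[Theorem 1]{BBRW}}]\label{rigidity}
Let $k$ be a non-trivial knot whose exterior contains no essential torus of
winding number zero. If $k\ge k'$, $g(k)=g(k')$ and $V(k)=V(k')$, then $k=k'$.
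More precisely, every proper degree one map $E(k)\to E(k')$ is properly homotopic
to a homeomorphism.
\end{Theorem}

\subsection{Earlier work}

When both knots are hyperbolic, equality of volumes suffices, by the
Gromov--Thurston theorem \cite{Th}. Soma \cite{So} extended that theorem to the
hyperbolic parts of Haken manifolds. When $k$ is fibred, equality of genera
suffices, by Boileau and Wang \cite{BW}. Boileau, Ni and Wang \cite{BNW} describe
the $1$-dominations that preserve volume when all companions are prime, and Derbez
\cite{De} proves a rigidity theorem for closed Haken manifolds in which the base
orbifolds of the Seifert pieces take the role of the genus.

The only proof of Theorem \ref{rigidity} known to us is the original one
\cite[Section 2.2]{BBRW}. It shows that a minimal genus Seifert surface maps
$\pi_1$-injectively. It then puts this surface in normal position, first with
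respect to the essential tori and then with respect to the Seifert fibrations, to
obtain injectivity on each of these. Finally it deforms the map into the
characteristic submanifold, compares the JSJ graphs, and builds a homeomorphism by
induction over the pieces.

\subsection{Outline of the paper}

Section \ref{background} states the results we quote. Each of them already
underlies the argument of \cite{BBRW}.

The proof occupies Section \ref{proof}. Its first step, Claim \ref{surface}, is
Claim 1 of \cite{BBRW}, and we reproduce their argument. The use of Soma's theorem
and the comparison of neighbouring fibres in Claim \ref{vertices} are also theirs.
The simplification lies in two other steps.

\begin{enumerate}
\item Claim \ref{centralizer} shows, by transversality alone, that the map is
injective on the centralizer of any loop that links $k$. This covers all Seifert
pieces at once. It needs no normal position, no horizontal surfaces or fibrations,
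and no preliminary treatment of the tori.

\item Claim \ref{tree} passes from the pieces to the whole group by checking that
a map of trees is locally injective. This replaces the piecewise homotopies and
the induction. The principle is familiar from the covering theory of graphs of
groups \cite{Ba}.
\end{enumerate}

\section{Background}\label{background}

\subsection{Quoted theorems}

For a compact surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its
components. The \emph{pieces} of a knot exterior are the components left after
removing an open regular neighbourhood of the JSJ tori. Each piece is hyperbolic
or Seifert fibred. In (A), (C) and (D) the knots are non-trivial.

\begin{itemize}
\item[(A)] (Gabai \cite[Corollary 6.18]{Ga}) If a proper map of a compact oriented
surface $F$ to $E(k)$ represents $d>0$ times a generator of
$H_2(E(k),\partial E(k))$, then $\chi_-(F)\ge d(2g(k)-1)$.

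\item[(B)] (Scott \cite{Sc}) A non-contractible loop in a compact connected
orientable surface lifts, in some finite connected cover, to a loop freely
homotopic to a simple closed curve.

\item[(C)] (Soma \cite[Theorem 1]{So}) If $V(k)=V(k')$, a proper degree one map
$E(k)\to E(k')$ is properly homotopic to one that takes the union of the
hyperbolic pieces of $E(k)$ homeomorphically onto that of $E(k')$.

\item[(D)] (Waldhausen, see \cite[Theorem 13.6]{He}) A $\pi_1$-injective proper
map $E(k)\to E(k')$ is properly homotopic to a covering map.

\item[(E)] (Gordon--Luecke \cite{GL}) Knots whose exteriors are related by an
orientation-preserving homeomorphism are equal.
\end{itemize}

\subsection{The JSJ tree of a knot}

Let $k$ be non-trivial, let $G=\pi_1E(k)$, and let $\lk\colon G\to\Z$ be the
linking number with $k$, that is, the abelianization. The group $G$ acts on the
Bass--Serre tree $\Gamma$ of the JSJ decomposition. The stabilizer $G_v$ of a
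vertex is a conjugate of the group of a piece, and we call $v$ \emph{hyperbolic}
or \emph{Seifert} accordingly. The stabilizer $G_e$ of an edge is isomorphic to
$\Z^2$. Since tori in $S^3$ separate, adjacent vertices lie over different pieces.

A Seifert piece is a torus knot exterior, a cable space or a composing space
\cite[Lemma VI.3.4]{JS}, \cite{Bu}. So for a Seifert vertex $v$, the centre of
$G_v$ is generated by the class $h_v$ of a regular fibre, which lies in every edge
group at $v$. We use four standard facts.

\begin{itemize}
\item[(J1)] Vertex groups are non-abelian, and a subgroup isomorphic to $\Z^2$
fixes at most one edge.

\item[(J2)] If $v,w$ are adjacent Seifert vertices, then
$\langle h_v,h_w\rangle\cong\Z^2$.

\item[(J3)] If $x\ne1$ has non-abelian centralizer, then there is a Seifert vertex
$v$ such that $x\in\langle h_v\rangle$ and the centralizer is $G_v$.

\item[(J4)] If no essential torus has winding number zero, then $\lk(h_v)\ne0$ for
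every Seifert vertex $v$.
\end{itemize}

For (J1), a group fixing two edges fixes two edges at a common vertex $v$. The
centre of $G_v$ is trivial or cyclic, and the quotient by it is a Kleinian or
Fuchsian lattice, in which stabilizers of distinct cusps meet trivially. So the
two edge groups meet in a cyclic group. Fact (J2) is the minimality of the JSJ
decomposition. Fact (J3) is the Jaco--Shalen description of centralizers
\cite[Theorem VI.1.6 and Addendum VI.1.8]{JS}; see also \cite{Fr}.

For (J4), let $T$ be the boundary torus of the piece that lies on the side of $k$,
and let $w$ be its winding number, with $w=1$ if $T=\partial E(k)$. The meridian
$\mu$ and longitude $\ell$ of the solid torus bounded by $T$ satisfy
$\lk(\mu)=\pm w$ and $\lk(\ell)=0$. On $T$ the fibre is $\mu$ for a composing
space, and is $pq\,\mu+\ell$ with $pq\neq0$ for a $(p,q)$ torus knot exterior or
cable space. Hence $\lk(h_v)$ is a non-zero multiple of $w$.

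\section{Rigidity via centralizers and trees}\label{proof}

\subsection{Proof of Theorem \ref{rigidity}}

Let $f\colon E(k)\to E(k')$ be proper of degree one, and put
$g=g(k)=g(k')\ge1$. In particular $k'$ is non-trivial; let $G'$ and $\Gamma'$ be
its group and tree. We take $f$ to be as in the conclusion of (C), and write
$\rho=f_*\colon G\to G'$. Our goal is to show that $\rho$ is injective.

Degree one maps are onto in homology, so $f$ induces isomorphisms on the infinite
cyclic groups $H_1(E(k))$ and $H_2(E(k),\partial E(k))$. In particular $\lk$
vanishes on $\ker\rho$. Fix a Seifert surface $S\subset E(k)$ of genus $g$.

\begin{Claim}\label{surface}
The map $f|S$ is $\pi_1$-injective.
\end{Claim}

\begin{proof}
Suppose not. By (B), some connected cover $\tilde S\to S$, of finite degree $d$,
contains a non-contractible simple closed curve whose image in $E(k')$ is
null-homotopic. Compressing along this curve gives a surface $F$ and a proper map
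$F\to E(k')$ representing $d\,f_*[S]$, which is $d$ times a generator. We have
$\chi(F)=\chi(\tilde S)+2$. Also $F$ has no sphere component and, since
$\chi(\tilde S)<0$, at most one disc component. Thus
$\chi_-(F)<-\chi(\tilde S)=d(2g-1)$, contradicting (A) for $k'$.
\end{proof}

\begin{Claim}\label{centralizer}
If $h\in G$ and $\lk(h)\ne0$, then $\rho$ is injective on the centralizer of $h$.
\end{Claim}

\begin{proof}
Let $x\in\ker\rho$ commute with $h$. There is a map $u$ from the torus
$S^1\times S^1$ to the interior of $E(k)$ sending the two factor circles $a,b$ to
$x,h$. Make $u$ transverse to $S$. The oriented $1$-manifold $u^{-1}(S)$ has
intersection number $\lk(x)=0$ with $a$ and $\lk(h)\ne0$ with $b$, so its homology
class is a non-zero multiple of $[a]$. Disjoint essential simple closed curves on
a torus are parallel, so some component of $u^{-1}(S)$ is isotopic to $a$. Hence
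$x$ is conjugate into $\pi_1S$, and $x=1$ by Claim \ref{surface}.
\end{proof}

\begin{Claim}\label{vertices}
For each vertex $v$ of $\Gamma$, the map $\rho$ is injective on $G_v$, and
$\rho(G_v)$ fixes exactly one vertex $\bar v$ of $\Gamma'$. If $v$ and $w$ are
adjacent, then $\bar v\ne\bar w$.
\end{Claim}

\begin{proof}
If $v$ is hyperbolic, then by (C) the map $\rho$ takes $G_v$ isomorphically onto
the stabilizer of a hyperbolic vertex $\bar v$. If $v$ is Seifert, then $G_v$
centralizes $h_v$, so $\rho$ is injective on $G_v$ by (J4) and Claim
\ref{centralizer}. The non-abelian group $\rho(G_v)$ then centralizes
$\rho(h_v)\ne1$. By (J3) it fixes a Seifert vertex $\bar v$, and
$\rho(h_v)\in\langle h_{\bar v}\rangle$. In either case $\rho(G_v)$ is
non-abelian, so it fixes no edge, and $\bar v$ is unique.

Suppose that $v,w$ are adjacent and $\bar v=\bar w$. Then $v$ and $w$ have the
same type. If they are hyperbolic, $f$ takes two different hyperbolic pieces to
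the same piece, contrary to (C). If they are Seifert, $\rho$ embeds the subgroup
$\langle h_v,h_w\rangle$ of $G_v$ in the cyclic group $\langle h_{\bar v}\rangle$,
contrary to (J2).
\end{proof}

\begin{Claim}\label{tree}
The map $v\mapsto\bar v$ is injective.
\end{Claim}

\begin{proof}
Let $e$ be an edge with ends $v,w$. The group $\rho(G_e)\cong\Z^2$ fixes the
distinct vertices $\bar v,\bar w$, and so fixes the path between them. By (J1)
this path is a single edge $\bar e$. Thus we have a map of trees
$\Gamma\to\Gamma'$ taking edges to edges.

Let $e_1,e_2$ be edges at $v$ with $\bar e_1=\bar e_2$. Then $\rho$ embeds the
subgroup $\langle G_{e_1},G_{e_2}\rangle$ of $G_v$ in $G'_{\bar e_1}\cong\Z^2$.
Two rank two subgroups of $\Z^2$ intersect in a rank two subgroup, so
$G_{e_1}\cap G_{e_2}\cong\Z^2$, and $e_1=e_2$ by (J1).

Our map therefore takes paths without backtracking to paths without backtracking.
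As $\Gamma'$ is a tree, it is injective.
\end{proof}

Now let $x\in\ker\rho$ and let $v$ be any vertex of $\Gamma$. Since
$G_{xv}=xG_vx^{-1}$, we have $\rho(G_{xv})=\rho(G_v)$, and so
$\overline{xv}=\bar v$. Claim \ref{tree} gives $x\in G_v$, and Claim
\ref{vertices} gives $x=1$. Thus $\rho$ is injective. By (D), $f$ is properly
homotopic to a covering map. This covering has degree one, so it is an
orientation-preserving homeomorphism, and $k=k'$ by (E). \qed

\subsection{The hypothesis on winding numbers}

\begin{Remark}
Winding numbers enter the proof only through the conclusion of (J4). So Theorem
\ref{rigidity} holds for every non-trivial knot $k$ such that the regular fibre of
each Seifert piece of $E(k)$ has non-zero linking number with $k$. This allows
some tori of winding number zero, as in the connected sum of a trefoil with a
Whitehead double of the figure-eight knot. The hypothesis cannot be dropped
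altogether \cite[Example 1]{BBRW}.
\end{Remark}

\end{document}
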